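\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{A path fibration for $\Hom$ complexes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dochtermann showed that the endpoint map of the path graph $G^I$ gives a long exact sequence in the homotopy groups of pointed $\Hom$ complexes, and deduced that $\pi_i\big(\Hom_*(T,G)\big) \cong [T,\Omega^i G]_\times$ for finite $T$. We give a short proof of both results by showing that $\Hom_*(T,G^I) \to \Hom_*(T,G)$ is a Serre fibration. The lifts are given by one formula in barycentric coordinates. The argument needs neither Quillen's Theorem B nor exponential graphs, folds, or simplicial approximation.
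\end{abstract}

\section{Introduction}

The $\times$-homotopy classes of graph maps from $T$ to $G$ are the path components of the complex $\Hom(T,G)$ (see \cite{DocHom}). In \cite{Doc}, Dochtermann found a similar description of the higher homotopy groups in the pointed setting. His main theorem \cite[Theorem 4.7]{Doc} is a long exact sequence for the map $\Hom_*(T,G^I) \to \Hom_*(T,G)$ that sends a path to its endpoint. It implies that $\pi_i\big(\Hom_*(T,G)\big)$ is the group of $\times$-homotopy classes of maps from $T$ to the iterated loop graph $\Omega^i G$.

The proof in \cite{Doc} passes to clique complexes of exponential graphs and applies Quillen's Theorem B \cite{Qui73}, whose hypothesis is checked by interleaving two direct systems of graphs up to homotopy. The fundamental group is treated separately by simplicial approximation. Matsushita \cite{Mat} uses the same method for bigraphs. There are parallel results for simplicial complexes. Earlier than \cite{Doc}, Grandis \cite[Theorem 6.6]{Gra} identified homotopy groups defined by eventually constant paths with those of the geometric realization. More recently Lupton and Scott \cite{LS}, building on work of Stone, gave a simplicial model of the loop space. Fern\'andez-Ternero, Garc\'ia Calcines, Mac\'ias-Virg\'os and Vilches \cite[Theorem 5.6]{FGMV} showed that the endpoint map of Grandis's path complex lifts \emph{discrete} homotopies of finite complexes.

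In this paper we lift \emph{continuous} homotopies. The endpoint map turns out to be a Serre fibration, a stronger statement than the long exact sequence and one that we have not found in the literature. Dochtermann's sequence is then the usual sequence of a fibration.

The idea is as follows. A point of $\Hom_*(T,G^I)$ assigns a probability distribution on paths to each vertex of $T$. When the distribution of endpoints moves a little, we remove mass from the paths that end where there is now too much. We then place that mass on one-step extensions of the surviving paths, ending where there is too little. Extending paths after they have all become constant is a device taken from \cite{Doc}, and it also appears in \cite{FGMV}. The splitting of mass is the one used for the maximal coupling of two distributions (see \cite[Section 4.2]{LP}).

The rest of the paper is arranged as follows. Section 2 recalls the graphs involved, and Section 3 puts coordinates on the $\Hom_*$ complexes. Section 4 contains the lifting formula, the main theorem and its corollary. Section 5 records two further consequences.

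\section{Basic definitions}

The definitions in this section are those of \cite{Doc}. Graphs are undirected, may have loops, and may be infinite. We write $v \sim w$ for adjacency. A \textit{pointed graph} has a distinguished looped vertex, and a \textit{pointed map} is a map of vertex sets preserving adjacency and the distinguished vertex. Throughout, $G=(G,x)$ is any pointed graph and $T=(T,y)$ is a finite pointed graph.

\begin{defn}
Two pointed maps $a,b:T \to G$ are \textit{adjacent} if $a(s) \sim b(t)$ whenever $s \sim t$. The equivalence relation generated by adjacency is \textit{$\times$-homotopy}, and its set of classes is $[T,G]_\times$.
\end{defn}

\begin{defn}
The vertices of the \textit{path graph} $G^I$ are the eventually constant sequences $f=(f(0),f(1),\dots)$ of vertices of $G$ with $f(0)=x$. We call them \textit{paths}. Adjacency is given by
\[ f \sim f' \quad\Longleftrightarrow\quad f(i) \sim f'(j) \text{ whenever } |i-j| \leq 1, \]
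and the constant path is distinguished. The \textit{endpoint map} $\varphi:G^I \to G$ is the pointed map sending $f$ to its eventual value. The \textit{loop graph} $\Omega G$ is the subgraph of $G^I$ induced on $\varphi^{-1}(x)$.
\end{defn}

Pointed maps $a,b:T \to \Omega G$ can be concatenated. Choose $N$ such that every $a(t)$ is constant from time $N$ on, and let $(a \cdot b)(t)(i)$ be $a(t)(i)$ for $i \leq N$ and $b(t)(i-N)$ for $i \geq N$. This defines a pointed map $a \cdot b:T \to \Omega G$. That it induces a group law on $[T,\Omega G]_\times$ will come out of the proof of Corollary \ref{groups}. (In \cite{Doc} the factors are written in the other order, which gives an isomorphic group.)

\section{$\Hom_*$ complexes in coordinates}

\begin{defn}
The poset $\Hom_*(T,G)$ consists of the functions $\eta$ assigning a nonempty finite set $\eta(t) \subseteq V(G)$ to each vertex $t$ of $T$, such that $\eta(y)=\{x\}$ and such that every element of $\eta(s)$ is adjacent to every element of $\eta(t)$ whenever $s \sim t$. It is ordered by pointwise inclusion, and its basepoint is the constant function $\{x\}$. A pointed map $\psi:G \to H$ induces the poset map $\psi_T$ given by $\psi_T(\eta)(t)=\psi(\eta(t))$.
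\end{defn}

The homotopy groups of a poset $P$ are those of its order complex $|P|$. The definition in \cite{Doc} also admits infinite sets $\eta(t)$. This makes no difference, as we check in Proposition \ref{infinite}.

We use the polyhedral form of the $\Hom$ complex, as in \cite{BK}. A \textit{distribution} on a set $V$ is a finitely supported function $V \to [0,1]$ with sum $1$, and $e_v$ denotes the distribution concentrated at $v$. Let $X(T,G)$ be the set of families $p=(p_t)_{t \in V(T)}$ of distributions on $V(G)$ such that $t \mapsto \supp p_t$ belongs to $\Hom_*(T,G)$. It is a polyhedral complex with face poset $\Hom_*(T,G)$, whose closed cells are the products of simplices
\[ C_\eta = \{p : \supp p_t \subseteq \eta(t) \text{ for all } t\}. \]
We give it the CW topology. Thus a compact subset involves only finitely many vertices of $G$. Conversely, the points involving a given finite set of vertices form a finite subcomplex, whose topology is that of the coordinates $p_t(v)$.

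A pointed map $\psi:G \to H$ pushes distributions forward by $e_v \mapsto e_{\psi(v)}$. We write $\psi$ also for the resulting map $X(T,G) \to X(T,H)$.

\begin{lemma}\label{model}
Given $\psi:G \to H$, there are homeomorphisms $|\Hom_*(T,G)| \cong X(T,G)$ and $|\Hom_*(T,H)| \cong X(T,H)$ that identify $|\psi_T|$ with $\psi$. They carry each down-closed subposet onto the union of its cells.
\end{lemma}

\begin{proof}
Any choice of a point in the relative interior of each cell gives a barycentric subdivision, and hence a homeomorphism with the second property. The map $\psi$ sends $C_\eta$ affinely onto $C_{\psi_T(\eta)}$, so it sends relative interior onto relative interior. We may therefore choose the points in $X(T,H)$ first, and the points in $X(T,G)$ above them. Then $\psi$ and $|\psi_T|$ agree on the vertices of the subdivision and are affine on its simplices.
\end{proof}

The vertices of $X(T,G)$ are the pointed maps $T \to G$. Two of them, $a$ and $b$, lie in a common cell exactly when $t \mapsto \{a(t),b(t)\}$ belongs to $\Hom_*(T,G)$, that is, when they are adjacent. Hence
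\begin{equation}\label{components}
\pi_0\big(X(T,G)\big) = [T,G]_\times .
\end{equation}

\section{Lifting homotopies and the main result}

We begin with the usual contraction of a path space.

\begin{lemma}\label{contract}
The space $X(T,G^I)$ is path connected and all its homotopy groups vanish.
\end{lemma}

\begin{proof}
Truncate paths by $(\tau_n f)(i)=f(\min\{i,n\})$. If $|i-j| \leq 1$ and $|n-n'| \leq 1$, then $\min\{i,n\}$ and $\min\{j,n'\}$ differ by at most $1$. So $f \sim f'$ implies $\tau_n f \sim \tau_{n'} f'$ whenever $|n-n'| \leq 1$. It follows that each $\tau_n$ is a pointed map, and that $\tau_n$ and $\tau_{n+1}$ send any cell of $X(T,G^I)$ into a common cell. They are therefore homotopic along straight lines. The map $\tau_0$ is constant, and any compact set is fixed pointwise by $\tau_N$ for large $N$. Hence every map from a sphere is null-homotopic.
\end{proof}

Recall that $\varphi:E \to B$ is a \textit{Serre fibration} if, for every cube $D$ and every homotopy $h:D \times [0,1] \to B$, each lift $\tilde h_0:D \to E$ of $h(\cdot,0)$ extends to a lift $\tilde h$ of $h$. We use the following textbook consequence \cite[Theorem 7.2.8]{Spa}: for $C \subseteq B$ and $\beta \in \varphi^{-1}(C)$, the map
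\begin{equation}\label{relative}
\varphi_*:\pi_i\big(E,\varphi^{-1}(C),\beta\big) \longrightarrow \pi_i\big(B,C,\varphi(\beta)\big)
\end{equation}
is a bijection for all $i \geq 1$.

\begin{prop}\label{fibration}
The map $\varphi:X(T,G^I) \to X(T,G)$ is a Serre fibration.
\end{prop}

\begin{proof}
Let $h$ and $\tilde h_0$ be given. By compactness, $h$ has finitely many nonzero coordinates, and they are uniformly continuous. Distributions with disjoint supports are at $\ell^1$-distance $2$. So we can cut $[0,1]$ into finitely many intervals such that the supports of $h(z,u)_t$ and $h(z,u')_t$ meet, for all $z$ and $t$, whenever $u$ and $u'$ lie in the same interval. Lifting over one interval at a time, we may assume that there is only one.

Only finitely many paths occur in $\tilde h_0$. Choose $N$ such that all of them are constant from time $N$ on. For such a path $f$ and a vertex $v$ of $G$, put
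\[ f * v = \big(f(0),\dots,f(N),v,v,v,\dots\big). \]
Fix $(z,u) \in D \times [0,1]$ and $t \in V(T)$, and abbreviate
\[ \mu=\tilde h_0(z)_t, \qquad p=\varphi\mu=h(z,0)_t, \qquad q=h(z,u)_t. \]
First remove the excess mass: set
\[ \nu(f)=\mu(f)\,\min\Big\{1,\frac{q(\varphi f)}{p(\varphi f)}\Big\} \]
if $\mu(f)>0$, in which case $p(\varphi f)>0$, and set $\nu(f)=0$ otherwise. Then $\varphi\nu=\min\{p,q\}$. The total mass $m$ of $\nu$ is positive because the supports of $p$ and $q$ meet. Now supply the missing mass: writing $r^+=\max\{r,0\}$, define
\begin{equation}\label{lift}
\tilde h(z,u)_t \;=\; \nu+\frac{1}{m}\sum_{f,\,v}\nu(f)\,\big(q(v)-p(v)\big)^+\,e_{f*v}.
\end{equation}

The pushforward of \eqref{lift} under $\varphi$ is $\min\{p,q\}+(q-p)^+=q$. So \eqref{lift} is a distribution, and $\varphi\tilde h=h$. When $q=p$, the formula returns $\mu$. Hence $\tilde h(\cdot,0)=\tilde h_0$, and $\tilde h(z,u)_y$ is always concentrated on the constant path.

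Next we check that $\tilde h(z,u)$ lies in $X(T,G^I)$. If $\nu(f)>0$, then $f \in \supp\mu$ and $f(N) \in \supp q$. Thus every path in the support of \eqref{lift}
\begin{itemize}
\item[(a)] agrees at all times $\leq N$ with a path in $\supp \tilde h_0(z)_t$, and
\item[(b)] lies in $\supp h(z,u)_t$ at all times $\geq N$.
\end{itemize}
Let $s \sim t$, and take $g \in \supp\tilde h(z,u)_s$ and $g' \in \supp\tilde h(z,u)_t$. If $|i-j| \leq 1$, then either $i,j \leq N$ or $i,j \geq N$. We get $g(i) \sim g'(j)$ from (a) in the first case and from (b) in the second. So $g \sim g'$, as required.

Finally, only finitely many paths occur in $\tilde h$, so continuity can be checked in coordinates. As a function of $(z,u)$, the number $\nu(f)$ is continuous where $\mu(f)>0$ by its formula, and continuous where $\mu(f)=0$ because $0 \leq \nu(f) \leq \mu(f)$. Since $m$ is continuous and positive, \eqref{lift} is continuous.
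\end{proof}

\begin{example}
Let $G$ be the path $0 \sim 1 \sim 2$ with a loop at each vertex, pointed at $0$, and let $t \neq y$ be a looped vertex of $T$ with no other neighbors. Take $N=1$ and $\mu=\frac12(e_c+e_f)$, where $c=(0,0,0,\dots)$ and $f=(0,1,1,\dots)$. Move the endpoints from $p=\frac12(e_0+e_1)$ to $q=\frac12(e_1+e_2)$. The path $c$ is discarded, and \eqref{lift} gives $\frac12(e_f+e_{f*2})$, with $f*2=(0,1,2,2,\dots)$.
\end{example}

We can now prove the main theorem of \cite{Doc}. For $\gamma \in \Hom_*(T,G)$, write $\varphi_T^{-1}(\leq\gamma)$ for the poset of all $\eta \in \Hom_*(T,G^I)$ with $\varphi_T(\eta) \leq \gamma$, and write $\iota$ for its inclusion.

\begin{thm}[Dochtermann]\label{sequence}
Let $G$ and $T$ be pointed graphs, with $T$ finite. For every $\gamma \in \Hom_*(T,G)$ and every $\beta \in \varphi_T^{-1}(\leq\gamma)$ there is a long exact sequence
\begin{multline*}
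\cdots \longrightarrow \pi_{i+1}\big(\Hom_*(T,G),\gamma\big) \xrightarrow{\ \delta\ } \pi_i\big(\varphi_T^{-1}(\leq\gamma),\beta\big) \\
\xrightarrow{\ \iota_*\ } \pi_i\big(\Hom_*(T,G^I),\beta\big) \xrightarrow{\ \varphi_*\ } \pi_i\big(\Hom_*(T,G),\gamma\big) \longrightarrow \cdots.
\end{multline*}
Here $\varphi_*$ is induced by $\varphi_T$, with the basepoint moved along the edge $\varphi_T(\beta) \leq \gamma$.
\end{thm}

\begin{proof}
Put $E=X(T,G^I)$, $B=X(T,G)$, $C=C_\gamma$ and $Y=\varphi^{-1}(C)$. Lemma \ref{model} identifies $E$, $B$ and $Y$ with the order complexes of the three posets, and $\varphi$ with $|\varphi_T|$. Since $C$ is contractible, Proposition \ref{fibration} and \eqref{relative} give
\[ \pi_i(E,Y,\beta) \cong \pi_i\big(B,C,\varphi(\beta)\big) \cong \pi_i(B,\gamma) \qquad (i \geq 1). \]
Substitute this into the long exact sequence of the pair $(E,Y)$. The last terms $\pi_0(Y) \to \pi_0(E) \to \pi_0(B)$ are exact because $E$ is connected.
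\end{proof}

\begin{cor}[Dochtermann]\label{groups}
Let $G$ and $T$ be pointed graphs, with $T$ finite. For all $i \geq 0$ we have, at the basepoint,
\[ \pi_i\big(\Hom_*(T,G)\big) \cong [T,\Omega^i G]_\times . \]
For $i \geq 1$ this is an isomorphism of groups, the product on the right being concatenation.
\end{cor}

\begin{proof}
The case $i=0$ is \eqref{components}. Take $\gamma$ and $\beta$ to be the basepoints in the preceding proof, so that $Y=X(T,\Omega G)$. By Lemma \ref{contract}, the map
\[ \delta:\pi_{i+1}\big(X(T,G)\big) \longrightarrow \pi_i\big(X(T,\Omega G)\big) \]
is an isomorphism for $i \geq 1$. Applying this to $G,\Omega G,\Omega^2 G,\dots$ reduces the corollary to the statement about $\pi_1$.

The map $\delta:\pi_1(B) \cong \pi_1(E,Y) \to \pi_0(Y)=[T,\Omega G]_\times$ lifts a loop from the basepoint and records the component of $Y$ in which the lift ends. It is a bijection because $E$ is connected and simply connected. Given a pointed map $a:T \to \Omega G$, the polygonal path through $\tau_0 a,\tau_1 a,\dots,\tau_N a=a$ is such a lift, for large $N$. So $\delta^{-1}[a]$ is represented by the polygonal loop through the maps $t \mapsto a(t)(n)$, for $n=0,\dots,N$. The loop of $a \cdot b$ is the loop of $a$ followed by the loop of $b$. Hence concatenation is well defined on classes, and $\delta$ is an isomorphism of groups.
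\end{proof}

It remains to reconcile the two conventions for $\Hom_*$. That they give the same homotopy type is known (see \cite[Remark 2.1]{Mat}). We include the argument, since we also need it for the fibers.

\begin{prop}\label{infinite}
Theorem \ref{sequence} and Corollary \ref{groups} also hold if the sets $\eta(t)$ are allowed to be infinite.
\end{prop}

\begin{proof}
Let $Q$ be a down-closed subposet of an enlarged $\Hom_*$ poset, and let $Q_0$ consist of its finite-valued elements. Given a finite subposet $K \subseteq Q$, choose a finite-valued $\theta' \leq \theta$ for each $\theta \in K$, with $\theta'=\theta$ if $\theta \in Q_0$. Then
\[ \rho(\eta)(t)=\bigcup_{\theta \in K,\ \theta \leq \eta}\theta'(t) \]
defines a poset map $\rho:K \to Q_0$ with $\rho(\eta) \leq \eta$, and equality holds on $K \cap Q_0$. The standard homotopy between comparable poset maps therefore pushes $|K|$ into $|Q_0|$ while fixing $|K \cap Q_0|$. Every compact subset of $|Q|$ lies in some $|K|$, so $|Q_0| \to |Q|$ is a weak homotopy equivalence.

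This settles the corollary. For the theorem, apply it to the three posets in the sequence, noting that these inclusions commute with $\iota$ and $\varphi_T$. Move $\beta$ along an edge to a finite-valued element below it. In the proof of Theorem \ref{sequence}, take $C$ to be the union of the cells $C_\eta$ with $\eta \leq \gamma$ finite-valued. Every compact subset of $C$ lies in one of these cells, so $C$ is contractible and the proof applies as before.
\end{proof}

\section{Concluding remarks}

Proposition \ref{fibration} and Lemma \ref{contract} exhibit $\Hom_*(T,\Omega G)$ as the fiber of a Serre fibration over $\Hom_*(T,G)$ with contractible total space. It therefore has the weak homotopy type of the topological loop space $\Omega|\Hom_*(T,G)|$.

Formula \eqref{lift} never changes the initial vertex of a path, and the distinguished vertices played no part in checking adjacency or continuity. The same proof thus shows that $\Hom(T,G^I) \to \Hom(T,G)$ is a Serre fibration for unpointed graphs with $T$ finite, where the paths in $G^I$ may now start anywhere. This gives the unpointed long exact sequence mentioned at the end of \cite{Doc}.

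\end{document}
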